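\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title{Effective abundance for log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C20, 14J17.}
\keywords{abundance theorem, log canonical ring, pluricanonical map,
normal surface}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}{Step}
\newtheorem{sa}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective complex surface and let $\Delta$ be a
boundary $\QQ$-divisor such that $K_X+\Delta$ is pseudo-effective.
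The positive part of $K_X+\Delta$ is semi-ample exactly when it is
$\QQ$-Cartier. We make this statement effective in every Kodaira
dimension, with no assumption on the singularities. Our bounds depend
only on the Cartier index and are optimal for each value of it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper gives a sharp effective form of the abundance theorem for log
surfaces. Let $X$ be a normal projective complex surface and let $\Delta$
be a boundary on $X$, that is, a divisor with coefficients in $[0,1]$.
Fujino \cite[Theorem 1.1]{F1}, extending work of Fujita \cite{Ft}, proved
that if
\begin{itemize}
\item[(A)] $X$ is $\QQ$-factorial, or
\item[(B)] $(X,\Delta)$ is log canonical,
\end{itemize}
then the minimal model program runs, and for pseudo-effective $K_X+\Delta$
it ends with a pair $(X^*,\Delta^*)$ such that $K_{X^*}+\Delta^*$ is
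semi-ample. Tanaka \cite{T} obtained the same in positive characteristic,
and \cite{F4} unifies (A) and (B). Recently, Enokizono and Moriyama
\cite{EM} showed that a nef $\mathbb R$-Cartier divisor $K_X+\Delta$ is
semi-ample without (A) or (B). For $\Delta=0$ this goes back essentially to
Sakai \cite{S2}.

These abundance theorems do not say which multiple of the log canonical
divisor is free, or which multiple defines the log canonical model. The
following theorem answers these questions. Intersection numbers and Zariski
decompositions are taken in the sense of Mumford and Sakai \cite{S1}, so
$K_X+\Delta$ itself need not be $\QQ$-Cartier. Given a contraction
$X\to Z$, we say that a linear system on $X$ \emph{embeds $Z$} if its moving
part is the pull-back of a complete very ample linear system on $Z$.

\begin{thm}[{cf.~Theorems \ref{big}, \ref{ring}, \ref{one}, and
\ref{zero}}]\label{main}
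Let $X$ be a normal projective surface over $\mathbb C$ and let $\Delta$ be
a boundary $\QQ$-divisor on $X$. Assume that $K_X+\Delta$ is
pseudo-effective, with Zariski decomposition $K_X+\Delta=P+N$. Let $r$ be a
positive integer such that $L=rP$ is a Cartier divisor. Then $L$ is
semi-ample. If $\Phi\colon X\to Z$ is the associated contraction, then the
following statements hold for positive integers $m$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
\dim Z & & r=1 & r\geq 2\\ \hline
2 & |mL|\text{ is free for every} & m\geq 4 & m\geq 2\\
2 & |mL|\text{ embeds $Z$ for every} & m\geq 5 & m\geq 3\\
1 & |mL|\text{ embeds $Z$ for every} & m\geq 14 & m\geq 4r+1\\
0 & mL\sim 0\text{ for some} & m\leq 6 & m\leq 2r-1
\end{array}
\]
If $\dim Z=2$ and $r\geq 2$, then the ring
\[
\bigoplus_{m\geq 0}H^0(X,\OO_X(\lfloor mr(K_X+\Delta)\rfloor))
=\bigoplus_{m\geq 0}H^0(X,\OO_X(mL))
\]
is generated in degrees $m\leq 4$. All these bounds are optimal for
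every $r$.
\end{thm}

A semi-ample divisor is $\QQ$-Cartier, so the existence of $r$ is necessary
for the conclusion. It is automatic under (A) or (B), and also when
$K_X+\Delta$ is nef and $\QQ$-Cartier. It is not automatic in general, since
there are projective $\QQ$-Gorenstein surfaces whose canonical ring is not
finitely generated (see \cite{S2} and \cite{Mo}). When $\dim Z=1$, multiple
elliptic fibers prevent any bound for freeness in terms of $r$. They are the
only obstruction (see Theorem \ref{one}).

In the setting of \cite{F1}, we get the following refinement.

\begin{cor}
Let $(X,\Delta)$ satisfy {\em (A)} or {\em (B)}, where $\Delta$ is a boundary
$\QQ$-divisor and $K_X+\Delta$ is pseudo-effective. Let $(X^*,\Delta^*)$ be
its minimal model and let $r$ be the Cartier index of $K_{X^*}+\Delta^*$.
Then the conclusions of {\em Theorem \ref{main}} hold for
$L=r(K_{X^*}+\Delta^*)$.
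\end{cor}

The next special case extends the theorem of Kodaira and Bombieri \cite{B}
to all normal singularities.

\begin{cor}
Let $X$ be a normal projective complex surface such that $K_X$ is ample of
Cartier index $r$. If $r=1$, then $|4K_X|$ is free and $5K_X$ is very ample.
If $r\geq 2$, then $|2rK_X|$ is free and $3rK_X$ is very ample.
\end{cor}

We now compare the theorem and its proof with earlier effective results.

\begin{sa}[The big case]
Pluricanonical systems on normal surfaces have been studied by Reider's
method, notably by Kawachi--Ma\c{s}ek \cite{KM} and Langer \cite{La}, and by
the theory of quasi-log schemes in \cite{F2}. For klt pairs, the freeness of
$|2L|$ for $r\geq 2$ follows from a theorem of Kawamata \cite{Ka}. The work
closest to our very ampleness statement is that of Liu and Rollenske
\cite{LR1}, \cite{LR2}. They prove that $4L$ is free and $5L$ is very ample
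on a stable log surface with reduced boundary. Their surfaces may be
non-normal, but must be semi log canonical. Ours must be normal, but the
singularities and the rational coefficients of the boundary are arbitrary,
and the constant $5$ drops to $3$ when $r\geq 2$.
\end{sa}

\begin{sa}[The other cases]
For smooth surfaces without boundary, the constant $14$ is due to Katsura
and Ueno \cite{KU} and the constant $6$ is classical. We use both results.
Effective Iitaka fibrations for klt surfaces were obtained by Todorov
\cite{To}. Our minimal models may be non-projective algebraic spaces, so we
include a short proof of semi-ampleness for them. As in \cite{Ft},
\cite{F1}, and \cite{EM}, it comes down to rational and elliptic ruled
surfaces.
\end{sa}

\begin{sa}[Curves through bad singularities]
In the big case we restrict to curves, following Catanese, Franciosi,
Hulek, and Reid \cite{CFHR}, as is also done in \cite{LR1} and \cite{LR2}.
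One then needs to bound the arithmetic genus of every subcurve $B$ of a
pluri-log canonical curve. The difficulty is that $2p_a(B)-2$ can be much
larger than $(K_X+B)\cdot B$ on a singular surface. We filter both $B$ and
the residual curve by prime divisors and estimate each graded piece on the
normalization of its support. This requires no information about the
singular points.
\end{sa}

The paper is organized as follows. Section \ref{sec2} contains
preliminaries. In Section \ref{sec3}, we reduce Theorem \ref{main} to
minimal models and log canonical models. Section \ref{sec4} contains the
estimates for curves, and Section \ref{sec5} applies them to the big case.
Section \ref{sec6} treats the remaining cases. Section \ref{sec7} shows that
the bounds are optimal.

The ground field is always $\mathbb C$. We do not treat positive
characteristic, and we do not determine the optimal degree of generators
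when $r=1$.

\section{Preliminaries}\label{sec2}

\begin{sa}[Surfaces]
From now on, a \emph{surface} is a normal compact Moishezon surface, or
equivalently, a normal proper algebraic space of dimension two. Its
resolutions are projective. We write $K=K_X$, $h^i(D)=h^i(X,\OO_X(D))$, and
$\chi(D)=\chi(X,\OO_X(D))$. The letter $\Delta$ always denotes a boundary
$\QQ$-divisor.

We use Mumford's pull-back and intersection numbers (see \cite{S1}). The
Hodge index theorem holds, and an irreducible curve $F$ with $F^2<0$ can be
contracted to a normal point. The pull-back of an effective divisor through
a point $x$ contains all exceptional curves over $x$. Hence two distinct
curves which meet have positive intersection number. In particular, for an
irreducible curve $F$,
\begin{equation}\label{neg}
F^2<0\quad\Longrightarrow\quad (K+F)\cdot F\leq (K+\Delta)\cdot F,
\end{equation}
and equality holds only if $\Delta=F$ in a neighborhood of $F$.

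We have $h^i(D)=h^{2-i}(K-D)$ for every Weil divisor $D$, and
$\chi(M)=\chi(\OO_X)+\frac12M\cdot(M-K)$ for every Cartier divisor $M$.
\end{sa}

\begin{sa}[Sheaves on curves]
For a Weil divisor $D$ and an effective Weil divisor $B$, we put
\[
\OO_B(D)=\OO_X(D)/\OO_X(D-B).
\]
This sheaf has no nonzero subsheaf of finite length. If $M$ is Cartier, then
$\chi(\OO_B(D+M))=\chi(\OO_B(D))+M\cdot B$. The sheaves $\OO_X(D)$ are
Cohen--Macaulay, so
$\mathcal Ext^1(\OO_B(D),\omega_X)\simeq\OO_B(K+B-D)$. Thus
$\omega_B=\OO_B(K+B)$ and
\begin{equation}\label{dual}
h^i(\OO_B(D))=h^{1-i}(\OO_B(K+B-D)).
\end{equation}

Let $F$ be a prime divisor with normalization $\nu\colon\widetilde F\to F$.
Then $\OO_F(D)$ is torsion-free of rank one on $F$. We define $\deg_FD$ to
be the degree of the line bundle
$\mathcal N=\nu^*\OO_F(D)/\text{torsion}$. Clearly
$\deg_F(D+M)=\deg_FD+M\cdot F$ if $M$ is Cartier. The inclusion
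$\OO_F(D)\subset\nu_*\mathcal N$ gives
\begin{equation}\label{degbound}
\begin{split}
\chi(\OO_F(D))&\leq\deg_FD+1-g(\widetilde F),\\
h^0(\OO_F(D))&\leq\max\{0,\deg_FD+1\}.
\end{split}
\end{equation}
Since $\nu_*\omega_{\widetilde F}\subset\omega_F$, we also have
$\deg_F(K+F)\geq 2g(\widetilde F)-2$.
\end{sa}

The following lemma is a form of the effectivity of the different.

\begin{lem}\label{degree}
We have $\deg_FD\leq D\cdot F$. If equality holds, then $D$ is Cartier at
every point of $F$.
\end{lem}

\begin{proof}
We may assume that $F\not\subset\Supp D$. Restriction of functions then
identifies $\mathcal N$ with $\OO_{\widetilde F}(\sum n_pp)$ for some
integers $n_p$. Take a resolution $f\colon Y\to X$ on which the strict
transform of $F$ is $\widetilde F$. Let $p\in\widetilde F$ lie over $x$.
Choose $h\in\OO_X(D)_x$ which generates $\mathcal N_p$, and let
$E=D+\operatorname{div}(h)$, an effective divisor near $x$. Then
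\[
n_p=-\operatorname{ord}_p(h|_{\widetilde F})
=(f^*D\cdot\widetilde F)_p-(f^*E\cdot\widetilde F)_p.
\]
The number $(f^*E\cdot\widetilde F)_p$ is nonnegative. If it is zero, then
$x\notin\Supp E$, so $D$ is Cartier at $x$. Summing over $p$ proves the
lemma.
\end{proof}

\begin{lem}\label{chi}
Let $f\colon Y\to X$ be a resolution of a surface.
\begin{itemize}
\item[(1)] If $Y\to T$ is a ruling and some $f$-exceptional curve dominates
$T$, then $H^1(X,\OO_X)=0$.
\item[(2)] If $\chi(\OO_X)\leq 0$, then $X$ has only rational singularities.
If in addition $Y$ is ruled, then its ruling factors through a morphism
$X\to T$, where $g(T)=1-\chi(\OO_X)$.
\end{itemize}
\end{lem}

\begin{proof}
In (1), $H^1(\OO_Y)=H^1(\OO_T)$ injects into $H^1(\OO_{\widetilde E})$, where
$E$ is the given curve. The subspace $H^1(\OO_X)$ maps to zero, so it
vanishes.

For (2), we use $\chi(\OO_X)=\chi(\OO_Y)+h^0(R^1f_*\OO_Y)$. If $Y$ is not
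ruled, then $\chi(\OO_Y)\geq 0$ and we are done. If $Y$ is ruled, then (1)
shows that all exceptional curves lie in fibers of the ruling. So the ruling
descends to $X$. The singularities are rational because $H^1(\OO_E)=0$ for
every effective divisor $E$ supported in fibers.
\end{proof}

\begin{lem}\label{semipos}
Let $\pi\colon X\to T$ be a morphism onto a smooth curve with general fiber
$\PP^1$. If $K+\Delta$ is nef, then so is $K+\Delta-\pi^*K_T$.
\end{lem}

\begin{proof}
Let $Y\to X$ be a log resolution and let $\Theta$ be the strict transform of
$\Delta$. The pair $(Y,\Theta)$ is log canonical. Hence the direct image of
$\OO_Y(k(K_{Y/T}+\Theta))$ on $T$ is weakly positive for divisible $k$, by
\cite[Theorem 1.1]{F3}. It is nonzero, since $K_Y+\Theta$ has nonnegative
degree on a general fiber. Therefore $H=K+\Delta-\pi^*K_T$ is
pseudo-effective, and $H\cdot F\geq 0$ for every curve $F$ with $F^2\geq 0$.
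The same inequality is clear if $F$ is vertical. If $F$ is horizontal and
$F^2<0$, then \eqref{neg}, Lemma \ref{degree}, and the Hurwitz formula give
$(K+\Delta)\cdot F\geq 2g(\widetilde F)-2\geq\pi^*K_T\cdot F$.
\end{proof}

The next lemma is standard. The perturbation in its proof is the one used in
\cite[Theorem 5.4]{F4}.

\begin{lem}\label{van}
Assume that $X$ is projective and that $K+\Delta$ is $\QQ$-Cartier. If $M$
is Cartier and $M-(K+\Delta)$ is ample, then $h^1(M)=h^2(M)=0$.
\end{lem}

\begin{proof}
For a sufficiently ample $H$, there is $E\in|\lfloor\Delta\rfloor+H|$ having
no component in common with $\Delta$. Replacing $\Delta$ with
$\Delta+\varepsilon(E-\lfloor\Delta\rfloor)$, we may assume that
$\lfloor\Delta\rfloor=0$. The multiplier ideal $\mathcal J$ of $(X,\Delta)$
then has finite colength. So the lemma follows from Nadel vanishing for
$\mathcal J\otimes\OO_X(M)$.
\end{proof}

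\section{Minimal models and the Cartier index}\label{sec3}

We use Sakai's minimal models of normal surfaces (cf.~\cite{S2}). What we
need is that $L$ itself, and not merely a multiple, remains Cartier under
each contraction.

\begin{lem}\label{descent}
Let $\varphi\colon X\to X'$ be the contraction of an irreducible curve $F$
with $F^2<0$. Let $M$ be a Cartier divisor with $M\cdot F=0$. Assume that
either $(K+\Delta)\cdot F<0$, or $M=r(K+\Delta)$ for a positive integer $r$.
Then $\varphi_*M$ is Cartier and $M=\varphi^*\varphi_*M$.
\end{lem}

\begin{proof}
We first show that $\OO_F(M)$ is trivial. This is clear if
$H^0(\omega_F)=0$, since then $F\simeq\PP^1$. Otherwise
\[
0\leq\deg_F(K+F)\leq(K+F)\cdot F\leq(K+\Delta)\cdot F\leq 0.
\]
So we are in the second case of the assumption, $\Delta=F$ near $F$, and
$K+F$ is Cartier near $F$. Thus $\omega_F$ is a line bundle of degree zero
with a nonzero section, and $\OO_F(M)\simeq\omega_F^{\otimes r}$ is trivial.

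For $k\geq 1$, we have $(K+(k+1)F-M)\cdot F<0$. Hence
$H^1(\OO_F(M-kF))=0$ by \eqref{dual}, \eqref{degbound}, and Lemma
\ref{degree}. So a generator of $\OO_F(M)$ lifts successively to all the
sheaves $\OO_{kF}(M)$. The ideals $\OO_X(-kF)$ are cofinal with the powers
of $\OO_X(-F)$, by Chevalley's lemma and the analytic irreducibility of $X$.
By the theorem on formal functions, $\OO_X(M)$ is trivial in a neighborhood
of $F$.
\end{proof}

\begin{prop}\label{reduction}
In the situation of {\em Theorem \ref{main}}, there is a birational morphism
$\varphi\colon X\to X'$ onto a surface such that
$L'=r(K_{X'}+\varphi_*\Delta)$ is a nef Cartier divisor and $L=\varphi^*L'$.
If $L^2>0$, we can arrange that $L'$ is ample.
\end{prop}

\begin{proof}
A curve $F$ with $(K+\Delta)\cdot F<0$ has $F^2<0$, because $K+\Delta$ is
pseudo-effective. We contract such curves one at a time. The number of steps
is bounded by the Picard number of a resolution of $X$. We arrive at
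$\varphi\colon X\to X'$ such that $K_{X'}+\varphi_*\Delta$ is nef and
$K+\Delta-\varphi^*(K_{X'}+\varphi_*\Delta)$ is effective and exceptional.
Therefore $P=\varphi^*(K_{X'}+\varphi_*\Delta)$. Applying Lemma
\ref{descent} at each step, we see that $L'$ is Cartier.

If $L^2>0$, then every curve $F$ with $L'\cdot F=0$ has $F^2<0$. We contract
these curves one at a time as well, using the second case of Lemma
\ref{descent}. At the end $L'$ is ample by the Nakai--Moishezon criterion.
\end{proof}

It is therefore enough to prove Theorem \ref{main} when $L=r(K+\Delta)$ is a
Cartier divisor which is either ample, or nef with $L^2=0$.

\section{Curves on log canonical models}\label{sec4}

In this section and the next, $L=r(K+\Delta)$ is an ample Cartier divisor.
We put
\[
a=\begin{cases}2&\text{if }r=1,\\ 1&\text{if }r\geq 2,\end{cases}
\qquad A=aL,\qquad \lambda=\frac1r,\qquad \mu=a-\lambda.
\]
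Then $\mu\geq\lambda$, and
\begin{equation}\label{AAK}
A\cdot(A-K)=a\mu L^2+aL\cdot\Delta
\end{equation}
is a positive even integer. For an effective Weil divisor $B$, we put
\[
\theta(B)=\chi(\OO_B(A))=A\cdot B+1-p_a(B).
\]
We write $B-\Delta=G_B-\Delta_B$, where $G_B$ and $\Delta_B$ are effective
and have no common components. Then $G_B\leq B$. Since $\Delta$ is a
boundary, $\Delta_B$ has no component in common with $B$.

The first lemma says that a curve of large genus has large degree.

\begin{lem}\label{large}
If $B\neq 0$ and $\theta(B)\leq 0$, then $L\cdot G_B>\mu L^2$.
\end{lem}

\begin{proof}
Since $G_B$ increases with $B$, we may assume that $B$ is minimal among the
nonzero effective divisors with $\theta\leq 0$. We put $G=G_B$ and
\[
D=K+B-A\equiv G-\Delta_B-\mu L.
\]
We claim that $\deg_FD\geq 0$ for every component $F$ of $B$. If $B\neq F$,
then \eqref{dual} and minimality give
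\[
\chi(\OO_F(D))=-\chi(\OO_F(A-B+F))=\theta(B-F)-\theta(B)\geq 1.
\]
If $B=F$, then $h^0(\OO_F(K+F))=p_a(F)\geq A\cdot F+1$. In both cases the
claim follows from \eqref{degbound}.

By Lemma \ref{degree}, $D\cdot F\geq 0$, and so
$G\cdot F\geq\mu L\cdot F>0$, for every component $F$ of $B$. Hence
$G\neq 0$ and
\[
(L\cdot G)^2\geq L^2G^2\geq\mu L^2(L\cdot G).
\]
This proves $L\cdot G\geq\mu L^2$.

Suppose that equality holds. Then $G\equiv\mu L$ by the Hodge index theorem,
so $D\equiv-\Delta_B$. Thus $\deg_FD=D\cdot F=0$ for every component $F$ of
$B$, and $D$ is Cartier along $B$ by Lemma \ref{degree}. Consequently
$\omega_B$ is invertible of degree $A\cdot B$. This gives
$\chi(\OO_B)=-\frac12A\cdot B$ and $\theta(B)=\frac12A\cdot B>0$, a
contradiction.
\end{proof}

The next two lemmas will be applied to residual curves.

\begin{lem}\label{residual}
Let $R$ be an effective Weil divisor with $L\cdot R<L^2$. Then
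$\chi(R)\leq\chi(\OO_X)+L\cdot R$.
\end{lem}

\begin{proof}
If $R\neq 0$, then $R^2\leq(L\cdot R)^2/L^2<L\cdot R$. So some component $F$
of $R$ satisfies $\deg_FR\leq R\cdot F<L\cdot F$. Since $\deg_FR$ and
$L\cdot F$ are integers, \eqref{degbound} gives
$\chi(R)-\chi(R-F)\leq L\cdot F$. We conclude by induction on $L\cdot R$.
\end{proof}

Recall that $\Pic^0(X)$ is an abelian variety of dimension $h^1(\OO_X)$,
since $X$ is normal and projective. It is nontrivial if $\chi(\OO_X)=0$.

\begin{lem}\label{line}
Assume that $K\cdot L=1$ and $\chi(\OO_X)\geq 0$. If $R$ is an effective
Weil divisor with $L\cdot R=1$, then $\chi(R)\leq\chi(\OO_X)$.
\end{lem}

\begin{proof}
Suppose that $\chi(R)>\chi(\OO_X)$, and let $\alpha\in\Pic^0(X)$. We have
$\chi(R+\alpha)=\chi(R)\neq\chi(K)$. So the divisor $K-R-\alpha$, which has
$L$-degree zero, is not linearly trivial and has no sections. Hence
\begin{equation}\label{moves}
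h^0(R+\alpha)\geq\chi(\OO_X)+1.
\end{equation}
Every $F\in|R+\alpha|$ is a prime divisor with $F^2\leq 1/L^2\leq 1$ and
$\chi(\OO_F(F))\geq 1$. If $\deg_FF\geq 1$, then $F$ is Cartier, $F\equiv L$,
and $L^2=1$. This gives $\chi(\OO_F(F))=\frac12L\cdot(L-K)=0$, which is
false. So $\deg_FF\leq 0$, and $F$ is a rational curve by \eqref{degbound}.

Let $f\colon Y\to X$ be a resolution. If $\chi(\OO_X)\geq 1$, then $|R|$
contains a pencil of irreducible rational curves, so $Y$ is rational. If
$\chi(\OO_X)=0$, then $\chi(\OO_Y)=0$ by Lemma \ref{chi}. In either case
\[
h^0(Y,K_Y+f^*L)\geq\chi(\OO_Y)+\tfrac12L\cdot(K+L)>0.
\]
In either case, too, \eqref{moves} gives uncountably many rational curves
$\Gamma\subset Y$ with $f^*L\cdot\Gamma=1$. All but countably many of them
are free, so that $K_Y\cdot\Gamma\leq-2$. An effective divisor cannot be
negative on infinitely many curves, so this is a contradiction.
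\end{proof}

The first part of the following lemma is the argument of
\cite[Theorem 1.1]{CFHR}. We repeat it in order to obtain the second part.

\begin{lem}\label{cfhr}
Let $M$ and $C$ be Cartier divisors such that $C$ is effective and
$h^1(M-C)=0$. Let $\zeta\subset C$ be a subscheme of finite length $\ell$
such that $H^0(\OO_X(M))\to H^0(\OO_\zeta(M))$ is not surjective. Then there
is a Weil divisor $0<B\leq C$ with
\begin{equation}\label{fail}
(M-2A)\cdot B+2\theta(B)\leq\ell.
\end{equation}
If $\ell=1$, we can arrange in addition that $(M-K-B)\cdot G_B\leq 1$.
\end{lem}

\begin{proof}
For $0\leq B\leq C$, we put $\mathcal F_B=\mathcal I_\zeta\cdot\OO_B(M)$. By
assumption, $H^1(\mathcal F_C)\neq 0$. We take a minimal $B$ with
$H^1(\mathcal F_B)\neq 0$. By duality, there is a nonzero homomorphism
$u\colon\mathcal F_B\to\omega_B$.

For a component $F$ of $B$, let $\mathcal K_F$ be the kernel of the
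surjection $\mathcal F_B\to\mathcal F_{B-F}$. By minimality,
$H^1(\mathcal K_F)\to H^1(\mathcal F_B)$ is surjective. Dually, $u$ is
nonzero on $\mathcal K_F$. At the generic point of $F$, the sheaf
$\mathcal K_F$ is the socle of $\mathcal F_B$ and has length one. So $u$ is
injective, and hence bijective, at every generic point of $B$. Thus $u$ is
injective with cokernel of finite length, and
\[
\chi(\OO_B)+M\cdot B-\ell\leq\chi(\mathcal F_B)\leq\chi(\omega_B)
=-\chi(\OO_B).
\]
This is \eqref{fail}.

Now let $\zeta$ be a point $x$. If $x\notin F$ or $x\in\Supp(B-F)$, then
$\mathcal K_F=\OO_F(M-B+F)$. Since $H^1(\mathcal K_F)\neq 0$, the sheaf
$\mathcal G=\OO_F(K+B-M)$ has a nonzero section. Hence
$(M-K-B)\cdot F\leq 0$.

There is at most one other component $F$, and it has multiplicity one in
$B$. For this component, $\mathcal G'=\mathcal Hom(\mathcal K_F,\omega_F)$
has a nonzero section and agrees with $\mathcal G$ away from $x$. At $x$,
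the inclusion $\mathcal G\subset\mathcal G'$ is
$\omega_F\subset(\omega_F:\mathfrak m_x)$. By local duality, every
fractional ideal strictly containing $\omega_{F,x}$ contains
$(\omega_F:\mathfrak m_x)$. So $\mathcal G'\subset\nu_*(\mathcal N(p))$,
where $\mathcal N=\nu^*\mathcal G/\text{torsion}$ and $p$ is any point of
$\widetilde F$ over $x$. Thus $\deg\mathcal N\geq-1$, and
$(M-K-B)\cdot F\leq 1$. Since $0\leq G_B\leq B$, the last assertion follows.
\end{proof}

\section{Effective finite generation of log canonical rings}\label{sec5}

We keep the notation of Section \ref{sec4}. We first find enough curves
numerically equivalent to $A$. The use of semipositivity when
$\chi(\OO_X)<0$ follows an idea of Kawamata \cite{Ka}.

\begin{lem}[Non-vanishing]\label{sections}
We have $h^0(A)\geq 1$. Moreover, the following hold.
\begin{itemize}
\item[(1)] If $h^0(A)=1$, then $A\cdot(A-K)=2$, and every point of $X$ lies
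on an effective Cartier divisor $C\equiv A$.
\item[(2)] If $r=1$ and $h^0(A)\leq 2$, then $\Delta=0$ and
$K^2=\chi(\OO_X)=1$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that $\chi(\OO_X)<0$. By Lemma \ref{chi}, there is a morphism onto a
curve of genus at least two whose general fiber $F$ is $\PP^1$. By Lemma
\ref{semipos}, $\lambda L-2F$ is nef. So $A-F-(K+\Delta)=\mu L-F$ is ample,
and $h^1(A-F)=0$. Therefore $h^0(A)\geq A\cdot F+1\geq a+1$, and there is
nothing more to prove.

We may thus assume that $\chi(\OO_X)\geq 0$. Then
\[
h^0(A)=\chi(\OO_X)+\tfrac12A\cdot(A-K)\geq 1.
\]
If $h^0(A)=1$, then $\chi(\OO_X)=0$ and $A\cdot(A-K)=2$. By Lemma \ref{van},
each $|A+\alpha|$ with $\alpha\in\Pic^0(X)$ has exactly one member. These
divisors are distinct and form an algebraic family over a complete variety
of positive dimension. So they cover $X$.

If $r=1$, then $h^0(A)=\chi(\OO_X)+L^2+L\cdot\Delta$, and
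$L\cdot\Delta=L\cdot(L-K)$ is even. So $h^0(A)\leq 2$ forces $\Delta=0$. If
$\chi(\OO_X)=0$, then the singularities of $X$ are rational and Gorenstein.
The minimal resolution is then a surface of general type with $\chi=0$,
which is impossible. This proves (2).
\end{proof}

We call an effective Cartier divisor $C$ \emph{admissible} if $C\sim A$, or
if $h^0(A)=1$ and $C\equiv A$. By Lemma \ref{sections}, every point of $X$
lies on an admissible divisor.

\begin{prop}\label{key}
Let $C$ be admissible and let $\zeta\subset C$ be a subscheme of length
$\ell\in\{1,2\}$. Let $M\equiv mL$ be a Cartier divisor, where
$m\geq 2a+\ell-1$ is an integer. Then $H^0(\OO_X(M))\to H^0(\OO_\zeta(M))$ is
surjective.
\end{prop}

\begin{proof}
Suppose not. We have $h^1(M-C)=0$ by Lemma \ref{van}. We take $B$ as in
Lemma \ref{cfhr} and put $R=C-B$.

\setcounter{say}{0}
\begin{say}
By \eqref{fail}, $\theta(B)\leq 0$. By Lemma \ref{large},
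$L\cdot B>\mu L^2$, that is, $L\cdot R<\lambda L^2$. Lemma \ref{residual}
and \eqref{AAK} now give
\begin{equation}\label{chain}
\begin{split}
0\geq\theta(B)=\chi(C)-\chi(R)&\geq\tfrac12A\cdot(A-K)-L\cdot R\\
&>\left(\tfrac12a\mu-\lambda\right)L^2.
\end{split}
\end{equation}
The last expression is nonnegative if $r=1$ or $r\geq 3$. Therefore $r=2$,
$A=L$, and $\lambda=\mu=\frac12$. The first line of \eqref{chain} also shows
that $R\neq 0$. Hence
\begin{equation}\label{small}
1\leq L\cdot R<\tfrac12L^2<L\cdot B,\qquad L^2\geq 3.
\end{equation}
\end{say}

\begin{say}
Assume that $m=2$, so that $\ell=1$. We put $t=(L\cdot G_B)/L^2$. Then
$\frac12<t\leq 1$ by Lemma \ref{large}. Since
$M-K-B\equiv\frac32L-G_B+\Delta_B$, Lemma \ref{cfhr} and the Hodge index
theorem give
\[
1\geq\tfrac32L\cdot G_B-G_B^2\geq t\left(\tfrac32-t\right)L^2
\geq\tfrac12L^2.
\]
This contradicts \eqref{small}. So $m\geq 3$.
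\end{say}

\begin{say}
We show that $\theta(B)\geq 0$. If $h^0(L)=1$, then $L\cdot(L-K)=2$, so
$L^2\leq 4$ by \eqref{AAK}. Then $L\cdot R=1$ by \eqref{small}, and
\eqref{chain} gives $\theta(B)\geq 0$.

If $h^0(L)\geq 2$, then $C\sim L$ and
\[
\theta(B)\geq h^0(L)-h^0(R)-h^0(K-R).
\]
This is nonnegative if $h^0(K-R)=0$. Otherwise we use the inequality
$h^0(D_1+D_2)\geq h^0(D_1)+h^0(D_2)-1$ for effective Weil divisors. It gives
$h^0(R)+h^0(K-R)\leq h^0(K)+1$. Since $L=2K+2\Delta$, it also gives
\[
h^0(L)\geq\max\{2,\,2h^0(K)-1\}\geq h^0(K)+1.
\]
So $\theta(B)\geq 0$ in all cases.
\end{say}

\begin{say}
We now have $\theta(B)=0$, and $L\cdot B\leq 2$ by \eqref{fail}. By
\eqref{small}, $L^2=3$ and $L\cdot R=1$. By \eqref{chain}, $L\cdot(L-K)=2$.
Thus $K\cdot L=1$ and
\[
\chi(R)=\chi(C)=h^0(L)=\chi(\OO_X)+1.
\]
In particular, $\chi(\OO_X)\geq 0$. This contradicts Lemma \ref{line}.
\qedhere
\end{say}
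\end{proof}

\begin{thm}[Freeness and very ampleness]\label{big}
Every Cartier divisor $M\equiv mL$, where $m\geq 2a$ is an integer, is free.
The divisor $mL$ is very ample for every $m\geq 2a+1$.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{key} with $\ell=1$.

Let $m\geq 2a+1$ and let $\zeta\subset X$ have length two. If
$h^0(A)\geq 3$, then some member of $|A|$ contains $\zeta$, and Proposition
\ref{key} applies.

Next assume that $m\geq 3a$. We take an admissible $C$ through a point $x$
of $\zeta$. By Proposition \ref{key}, we may assume that
$\zeta\not\subset C$. Since $mL-C$ is free, there is a section of $mL$ which
vanishes at $x$ but not on $\zeta$. Together with a section which does not
vanish at $x$, it spans $H^0(\OO_\zeta(mL))$.

The only remaining case is $r=1$, $m=5$, and $h^0(A)\leq 2$. By Lemma
\ref{sections}, $L=K$ and $K^2=\chi(\OO_X)=1$. Then $h^0(3K)=\chi(3K)=4$, so
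some $C\in|3K|$ contains $\zeta$. Suppose that $|5K|$ does not separate
$\zeta$. Lemma \ref{cfhr} gives $0<B\leq C$ with $d+2\theta(B)\leq 2$, where
$d=K\cdot B$. So $\theta(B)\leq 0$, and $d\in\{2,3\}$ by Lemma \ref{large}.
Hence $R=C-B$ is zero or has degree one, and $\chi(R)\leq 1$ by Lemma
\ref{line}. It follows that
\[
\theta(B)=\chi(C)-\chi(R)-d\geq 3-d.
\]
Thus $d+2\theta(B)\geq 6-d\geq 3$, a contradiction.
\end{proof}

\begin{thm}[Generators]\label{ring}
If $r\geq 2$, then $\bigoplus_{m\geq 0}H^0(\OO_X(mL))$ is generated in
degrees at most $4$.
\end{thm}

\begin{proof}
We use Green's $H^0$-lemma \cite[Theorem 4.e.1]{G}. It says that if
$\mathcal L$ and $\mathcal M$ are line bundles on a smooth projective curve,
$W\subset H^0(\mathcal L)$ is free, and
$h^1(\mathcal M\otimes\mathcal L^{-1})\leq\dim W-2$, then
$W\otimes H^0(\mathcal M)\to H^0(\mathcal L\otimes\mathcal M)$ is surjective.

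By Theorem \ref{big}, a general $C\in|2L|$ is a smooth connected curve. Let
$W$ be the image of $H^0(\OO_X(2L))$ in $H^0(\OO_C(2L))$, so that
$\dim W=h^0(2L)-1$. Let $k\geq 3$. Since $(k-2)L$ has no higher cohomology
and $|L|\neq\emptyset$, we have
\[
h^1(\OO_C((k-2)L))=h^0(K+(4-k)L)\leq h^0(K+L).
\]
Mumford's vanishing theorem for normal surfaces \cite{Mu} gives $h^1(-L)=0$.
So $h^0(K+L)=\chi(-L)$, and
\[
h^0(2L)-h^0(K+L)=\tfrac32L\cdot(L-K)\geq 3.
\]
Hence $W\otimes H^0(\OO_C(kL))\to H^0(\OO_C((k+2)L))$ is surjective. All
sections of $\OO_C(kL)$ lift to $X$, and a section of $(k+2)L$ vanishing on
$C$ is divisible by the equation of $C$. Therefore
$H^0(\OO_X(2L))\otimes H^0(\OO_X(kL))\to H^0(\OO_X((k+2)L))$ is surjective
for every $k\geq 3$.
\end{proof}

\section{Effective abundance in the non-big case}\label{sec6}

In this section, $L=r(K+\Delta)$ is a nef Cartier divisor with $L^2=0$.

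\begin{sa}[A smooth model]\label{model}
Let $f\colon Y\to X$ be the minimal resolution, and write
$K_Y+\Delta_Y=f^*(K+\Delta)$. Then $r\Delta_Y$ is effective and integral,
and every component of $\Delta_Y$ with coefficient greater than one is
$f$-exceptional. We successively contract the $(-1)$-curves on which the
image of $f^*L$ has degree zero, until none is left. This gives
$\rho\colon Y\to S$ with
\[
f^*L=\rho^*L_S,\qquad L_S=r(K_S+\Delta_S),\qquad\Delta_S=\rho_*\Delta_Y.
\]
The divisors $mL$ and $mL_S$ have the same sections.
\end{sa}

\begin{sa}[Elliptic ruled surfaces]\label{ruled}
Let $S$ be a $\PP^1$-bundle over an elliptic curve $T$ with no section of
negative self-intersection. Then $-K_S$ is nef, and $S$ is of one of the
following types (see \cite{Su}).
\begin{itemize}
\item[(a)] $S=\PP(\OO_T\oplus\eta)$, where $\eta\in\Pic^0(T)$ has infinite
order. The only $K_S$-trivial curves are two disjoint sections $F_1$ and
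$F_2$, with normal bundles $\eta^{\pm1}$.
\item[(b)] $S$ comes from the nonsplit extension of $\OO_T$ by $\OO_T$. The
only $K_S$-trivial curve is a section $F_1$, and $-K_S\sim 2F_1$.
\item[(c)] $S=\PP(\OO_T\oplus\eta)$, where $\eta$ has finite order $n$. There
are disjoint sections with $-K_S\sim F_1+F_2$, and $F_1-F_2$ has order $n$.
The pencil spanned by $nF_1$ and $nF_2$ is an elliptic fibration with no
other multiple fibers.
\item[(d)] $S$ is the symmetric square of $T$. It has an elliptic fibration
over $\PP^1$ with exactly three multiple fibers, all double.
\end{itemize}
In (c) and (d), the $K_S$-trivial curves are the reduced fibers of the
elliptic fibration.
\end{sa}

For proper algebraic surfaces, the following proposition is contained in
\cite{EM}.

\begin{prop}\label{semiample}
If $L\not\equiv 0$, then $L$ is semi-ample.
\end{prop}

\begin{proof}
A nef divisor of Iitaka dimension one on a smooth projective surface is
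semi-ample \cite[(4.1)]{Ft}. So it suffices to show that
$\kappa(S,L_S)\geq 1$. We have $K_S\cdot L_S=-\Delta_S\cdot L_S\leq 0$. By
the Riemann--Roch formula, we may assume that $K_S\cdot L_S=0$.

A $K_S$-negative extremal ray is spanned by a curve $\Gamma$ with
$-K_S\cdot\Gamma\leq 3$ which is a $(-1)$-curve or has $\Gamma^2\geq 0$. We
have $L_S\cdot\Gamma>0$, by the construction of $S$ in the first case and by
the Hodge index theorem in the second. So $K_S+3L_S$ is nef. It is
orthogonal to $L_S$, and therefore $K_S\equiv cL_S$ for some $c\in\QQ$.

If $c\geq 0$, then $K_S+\varepsilon\Delta_S$ is numerically a positive
multiple of $L_S$ for small rational $\varepsilon>0$. It is semi-ample by
the abundance theorem for smooth surfaces with boundary \cite{Ft}. Hence
$\kappa(S,L_S)\geq 1$.

Let $c<0$. Then $-K_S$ is nef, $K_S^2=0$, and
$\Delta_S\equiv-(1+\delta)K_S$ with $\delta>0$. So $S$ is rational or is as
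in \ref{ruled}, and all components of $\Delta_S$ are $K_S$-trivial. In cases
(c) and (d), $L_S$ is $\QQ$-linearly equivalent to a positive multiple of an
elliptic fiber, and we are done. In case (a), we may assume that $F_1$ has
coefficient $t>1$ in $\Delta_S$. Its strict transform is $f$-exceptional, so
$L_S|_{F_1}\sim r(t-1)F_1|_{F_1}$ is trivial. This is impossible.

It remains to treat rational $S$ and case (b). There is $D\in|-K_S|$. In
case (b), we have $\Delta_S=(1+\delta)D$. If $S$ is rational, then
$\Delta_S\sim_{\QQ}(1+\delta)D$ and $L_S\sim_{\QQ}r\delta D$. So either
$\kappa(S,L_S)\geq 1$, or again $\Delta_S=(1+\delta)D$. We may thus assume
this equality.

We write $K_Y+D_Y=\rho^*(K_S+D)$. Then $D_Y$ is integral, $D_Y\leq\rho^*D$,
and $\Delta_Y=D_Y+\delta\rho^*D$. Hence every component of $D_Y$ with
positive coefficient is $f$-exceptional. It follows that
$K\sim-f_*D_Y\geq 0$, so $h^2(\OO_X)\geq 1$. We also have $h^1(\OO_X)=0$.
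This is clear if $S$ is rational, and follows from Lemma \ref{chi} (1) in
case (b). Therefore $h^0(kL)\geq\chi(kL)=\chi(\OO_X)\geq 2$ for $k\gg 0$.
\end{proof}

\begin{thm}\label{one}
Assume that $L\not\equiv 0$, and let $\Phi\colon X\to Z$ be the contraction
onto a curve defined by $L$.
\begin{itemize}
\item[(1)] The system $|mL|$ embeds $Z$ for $m\geq 14$ if $r=1$, and for
$m\geq 4r+1$ if $r\geq 2$.
\item[(2)] Let $m\geq 4$ if $r=1$, and $m\geq 2$ if $r\geq 2$. Then $|mL|$ is
free if and only if $\OO_X(mL)\in\Phi^*\Pic(Z)$. This condition is automatic
unless $S\to Z$ is an elliptic fibration with a multiple fiber.
\end{itemize}
\end{thm}

\begin{proof}
The induced fibration $\psi\colon S\to Z$ is relatively minimal. Let $F$ be
a general fiber and let $g$ be the genus of $Z$. Since
$K_S\cdot F=-\Delta_S\cdot F\leq 0$, the curve $F$ is rational or elliptic.

\setcounter{say}{0}
\begin{say}
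If $F$ is rational, then $\psi$ is a $\PP^1$-bundle and
$L_S\sim\psi^*\mathfrak d$ for an integral divisor $\mathfrak d$ of positive
degree. By Lemma \ref{semipos}, $\deg\mathfrak d\geq r(2g-2)$.

If $F$ is elliptic, we write $\psi^*z=m_zF_z$, where $m_z$ is the
multiplicity of the fiber. The divisor $r\Delta_S$ is vertical, integral,
and numerically trivial on the components of fibers. So
$r\Delta_S=\sum b_zF_z$ with integers $b_z\geq 0$. By Kodaira's canonical
bundle formula, $L_S\sim\psi^*\mathfrak d$ with
\[
\mathfrak d=r\mathfrak d_0+\sum_z\frac{r(m_z-1)+b_z}{m_z}\,z,
\]
where $\mathfrak d_0$ is integral of degree $2g-2+\chi(\OO_S)\geq 2g-2$.

In both cases $\psi_*\OO_S(mL_S)\simeq\OO_Z(\lfloor m\mathfrak d\rfloor)$.
We put $d_m=\deg\lfloor m\mathfrak d\rfloor$. If $g\geq 2$, then
$d_m\geq mr(2g-2)$. If $g=1$, then $d_m\geq\lfloor mr/2\rfloor$ when there
is a multiple fiber, and $d_m\geq m$ otherwise. A line bundle on $Z$ is free
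if its degree is at least $2g$, and very ample if its degree is at least
$2g+1$. This proves (2), and proves (1) unless $g=0$ and $F$ is elliptic. In
that case we must show that $d_m>0$ in the range of (1). We note that
\begin{equation}\label{floor}
d_m\geq m\deg\mathfrak d-\sum_z\left(1-\frac1{m_z}\right).
\end{equation}
\end{say}

\begin{say}
Let $\kappa(S)=1$. By \cite{KU}, $|kK_S|$ defines the elliptic fibration for
every $k\geq 14$. Since $mr\geq 14$, we get
$h^0(S,mL_S)\geq h^0(S,mrK_S)\geq 2$. So $d_m>0$.
\end{say}

\begin{say}
Let $\kappa(S)=0$. Then $\sum(1-1/m_z)=2-\chi(\OO_S)$. So the multiple
fibers, if any, have multiplicities
\[
(2,2),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad\text{or}\quad(2,3,6).
\]
Hence $\deg\mathfrak d=\sum b_z/m_z\geq\frac16$. By \eqref{floor}, $d_m>0$
for $m\geq 13$. This suffices unless $r=2$, when we need $d_m>0$ for
$m\geq 9$. That again follows from \eqref{floor} if
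$\deg\mathfrak d\geq\frac14$. Otherwise the type is $(2,3,6)$ and
$2\Delta_S=F_z$ with $m_z=6$. Then
$d_m=\lfloor m/3\rfloor-\lceil m/6\rceil$, which is positive for $m\geq 9$.
\end{say}

\begin{say}
Let $\kappa(S)=-\infty$. Then $-K_S$ is nef and $K_S^2=0$, so $S$ is
rational or of type (c) or (d). For type (d), \eqref{floor} gives
$d_m\geq(m-3)/2>0$. If $S$ is rational, then there is at most one multiple
fiber $nF_1$, and $-K_S\sim F_1$. For type (c), we have $-K_S\sim F_1+F_2$
and $nF_i\sim F$. In these two cases we may assume that $n\geq 2$, since
otherwise $\mathfrak d$ is integral. Then each $F_i$ is a smooth elliptic
curve or a nodal cycle of rational curves, and $\OO_{F_i}(F_i)$ has order
$n$. Let $b_i$ be the coefficient of $F_i$ in $r\Delta_S$.

We claim that $n$ divides $b_i-r$ if $b_i>r$. The argument is adapted from
Step 4 of the proof of \cite[Theorem 6.2]{F1}. We write
$K_Y+\Theta=\rho^*(K_S+F_i)$ and let $W$ be the sum of the components of
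$\Theta$ with coefficient one. The curve $W$ is obtained from $F_i$ by
inserting chains of smooth rational curves at nodes. So $W$ is connected and
$\rho_*\OO_W=\OO_{F_i}$. Near $W$, we have
$\Delta_Y=\Theta+(b_i/r-1)\rho^*F_i$. Hence $f$ contracts $W$ to a point,
and $\OO_W(f^*L)$ is trivial. By the projection formula,
$\OO_{F_i}(L_S)\simeq\OO_{F_i}((b_i-r)F_i)$ is trivial. This proves the
claim.

Consequently we can write
\[
L_S\sim cF-e_1F_1-e_2F_2
\]
with integers $c$ and $0\leq e_i\leq r$, where the last term is omitted if
$S$ is rational. The integer $s=cn-e_1-e_2=n\deg\mathfrak d$ is positive. So
$c\geq 1$ and $n\leq s+2r$. For $m\geq 4r+1$, \eqref{floor} gives
\[
nd_m\geq ms-2(n-1)\geq(m-2)s-4r+2\geq m-4r>0.\qedhere
\]
\end{say}
\end{proof}

\begin{thm}\label{zero}
If $L\equiv 0$, then $L$ has finite order in $\Pic(X)$. The order belongs to
$\{1,2,3,4,6\}$ if $r=1$, and is at most $2r-1$ if $r\geq 2$.
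\end{thm}

\begin{proof}
Assume first that $\chi(\OO_X)\geq 1$. Then $h^0(kL)+h^0(K-kL)\geq 1$ for
every integer $k$. Since $K-kL\equiv-\Delta$, this means that $kL\sim 0$ or
$kL\sim K$. Taking $k=1$ and $k=2$, we obtain $2L\sim 0$.

Assume next that $S$ is not ruled. Then $\Delta_S=0$, and the order of $K_S$
belongs to $\{1,2,3,4,6\}$. The order of $L_S=rK_S$ is therefore at most $3$
if $r=2$, at most $4$ if $r=3$, and at most $6$ if $r\geq 4$.

Finally, let $\chi(\OO_X)\leq 0$ and let $S$ be ruled. By Lemmas \ref{chi}
and \ref{semipos}, $S$ is a $\PP^1$-bundle over an elliptic curve $T$, and
the horizontal components of $\Delta_S$ have coefficients at most one. The
line bundle $\OO_S(L_S)$ is pulled back from $T$.

If a section $\sigma$ has coefficient one in $\Delta_S$, then
$(\Delta_S-\sigma)\cdot\sigma=0$. So $L_S|_\sigma\sim rK_\sigma\sim 0$, and
$L_S\sim 0$. This applies if there is a section with $\sigma^2<0$, because
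the equality $(\Delta_S-\sigma)\cdot\sigma=0$ then forces its coefficient to
be one. We may thus assume that $S$ is as in \ref{ruled}.

The components of $\Delta_S\equiv-K_S$ are $K_S$-trivial. In case (a), we get
$\Delta_S=F_1+F_2$, so $L_S\sim 0$. Case (b) would give $\Delta_S=2F_1$ and
does not occur. In case (d), $2L_S$ is pulled back from $\PP^1$, so
$2L_S\sim 0$. In case (c), let $F$ be an elliptic fiber. We have
$L_S\sim cF-e_1F_1-e_2F_2$ with integers $0\leq e_i\leq r$ and $cn=e_1+e_2$.
If $c=0$, then $L_S\sim 0$. Otherwise $n\leq 2r$ and $nL_S\sim 0$. If
$n=2r$, then $e_1=e_2=r$, and already $2L_S\sim 0$.
\end{proof}

Propositions \ref{reduction} and \ref{semiample} and Theorems \ref{big},
\ref{ring}, \ref{one}, and \ref{zero} prove all of Theorem \ref{main} except
the optimality.

\section{Examples}\label{sec7}

The following examples complete the proof of Theorem \ref{main}. In each of
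them, $X$ is smooth, $(X,\Delta)$ is klt, and $K+\Delta$ is nef of Cartier
index exactly $r$. So the constants cannot be improved even when both (A)
and (B) hold.

\begin{ex}[$r=1$]
These examples are known. On a general hypersurface of degree $10$ in
$\PP(1,1,2,5)$, the system $|3K|$ has a base point and $|4K|$ is not
birational (cf.~\cite{B}). There is an elliptic surface over $\PP^1$ with
$\chi(\OO_X)=0$ and multiple fibers of type $(2,6,6)$ (see \cite{KU}). It
has $\kappa=1$ and $h^0(13K)=1$. There are bielliptic surfaces on which $K$
has order $6$.
\end{ex}

\begin{ex}[$r\geq 2$ and $\dim Z=2$]
Let $\Theta$ be a smooth curve of genus two in its Jacobian $X$, and let
$\Delta=\frac1r\Theta$. Then $L\sim\Theta$ is not free. The restriction of
$2L$ to $\Theta$ is $2K_\Theta$, so $2L$ is not very ample.

A product of sections of degrees $1$ and $3$ vanishes on $\Theta$. A product
of two sections of degree $2$ restricts into $\operatorname{Sym}^4H^0(K_\Theta)$,
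which has dimension $5$. On the other hand, $H^0(\OO_X(4L))$ surjects onto
$H^0(4K_\Theta)$, which has dimension $7$. So generators of degree $4$ are
needed.
\end{ex}

\begin{ex}[$r\geq 2$ and $\dim Z=1$]
Let $X$ be of type (c) in \ref{ruled} with $n=2r+1$. Let $F$ be a general
elliptic fiber and let $\Delta=\frac1rF$. Then
$L\sim F-rF_1-rF_2\equiv\frac1nF$. In the notation of the proof of Theorem
\ref{one},
\[
d_{4r}=4r-2\left\lceil\frac{4r^2}{2r+1}\right\rceil=0.
\]
Hence $h^0(4rL)=1$, and $|4rL|$ does not embed $Z$.
\end{ex}

\begin{ex}[$r\geq 2$ and $\dim Z=0$]
Let $X$ be of type (c) with $n=2r-1$, and let $\Delta=\frac1r(F+F_2)$, where
$F$ is a general elliptic fiber. Then
\[
L\sim F-rF_1-(r-1)F_2\sim r(F_2-F_1).
\]
Since $r$ is prime to $2r-1$, the order of $L$ is exactly $2r-1$.
\end{ex}

\end{document}
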